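\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,float,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Short Proofs of the Differential Spectra of Five Families of Power Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fan recently determined the differential spectra of five families of power
functions in odd characteristic. We reprove all of these formulas, in the same
generality, by describing fibers through quadratic and quartic characters and
counting targets. For the two ternary APN families, two substitutions and a
reflection of the circle replace the computations on a plane quartic. For the
Yan--Han family, a pointwise fiber formula removes the curve of genus $81$ and
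its Prym varieties, and the largest field entering the numerical work drops
from $\F_{3^{14}}$ to $\F_{3^6}$. For the inverse cubic, one parametrization
covers every characteristic $p\geqslant5$, without monodromy groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $q=p^n$ be odd and let $F(x)=x^d$ on $\F_q$. Put
\[
 \delta(b):=\#\{x\in\F_q:F(x+1)-F(x)=b\},\qquad
 \omega_j:=\#\{b\in\F_q:\delta(b)=j\}.
\]
The sequence $(\omega_j)$ is the \emph{differential spectrum} of $F$, and
$\max_b\delta(b)$ is its \emph{differential uniformity}.

Uniformity bounds for the families below are due to Yuan, Du, Qiao and Zhou
(YDQZ; see \cite[Section~1]{Fan}), to Dobbertin, Mills, M\"uller, Pott and
Willems (DMMP) \cite{DMMP}, to Yan and Han \cite{YH}, and to Felke
\cite{Felke}. Leducq \cite{Leducq} showed that the DMMP bound is attained for
$n\geqslant5$. The main result of Fan \cite{Fan} is the full spectrum of each
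family, stated in six theorems. Two later papers return to the DMMP exponents.
Yan, Tang and Zhou \cite{YTZ} treat the exponent $(3q-1)/8$ by counting
solutions of a system in four variables. Li \cite{Li} reevaluates the character
sum needed for the other exponent by working in $\F_{q^2}$. We know of no other
proofs of the remaining extension-field formulas.

We prove all six theorems. No result of the papers just mentioned is assumed;
in particular, the uniformity bounds come out of the proofs.
Table~\ref{tab:compare} shows what changes.

\begin{table}[H]
\caption{The spectrum theorems and their proofs.}\label{tab:compare}
\footnotesize
\begin{tabularx}{\textwidth}{@{}llXX@{}}
\toprule
Family & In \cite{Fan} & Earlier proofs & Proof given here\\
\midrule
YDQZ & Thm.~4.1 & three blocks handled separately; a bivariate factorization
 & one injectivity lemma, shared with Yan--Han\\
inverse cubic & Thms.~5.1, 5.12 & monodromy for $p=5$; two moment computations for $p>5$
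 & one count of split cubics\\
DMMP & Thm.~6.1 & symmetries of a quartic, an elliptic self-twist and Dickson
 polynomials; or four-variable systems \cite{YTZ,Li}
 & two one-variable sums, shown to be equal\\
Yan--Han & Thm.~7.15 & nine curves, two Prym varieties, sums up to $\F_{3^{14}}$
 & a pointwise formula; sums up to $\F_{3^6}$\\
Felke & Thm.~8.6 & separate analysis of the prime field
 & one formula for all targets\\
\bottomrule
\end{tabularx}
\end{table}

The substantial simplifications are in the three middle rows. For YDQZ and
Felke we follow Fan's plan and shorten its steps. Borrowed ideas are identified
where they occur. The outside tools are Stickelberger's parity theorem, the
evaluation $\sum_x\chi(x^2-1)=-1$, and the Hasse--Weil theory of curves and
$L$-functions. Section~\ref{sec:count} contains the common lemmas, and
Sections~\ref{sec:ydqz}--\ref{sec:felke} take the families in turn.

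Throughout, $\chi$ is the quadratic character, with $\chi(0)=0$, and $[P]$ is
$1$ or $0$ according as $P$ holds or fails. Frequencies omitted from a theorem
are zero.

\section{Counting Targets}\label{sec:count}

\subsection{Pairs and triples}
We use inclusion--exclusion as in \cite[Proposition~2.5]{Fan}.

\begin{lemma}\label{lem:count}
Let $k:\mathcal T\to\{0,1,2,3\}$ be a function on a finite set, and put
$I=\sum k$, $\Pi=\sum\binom k2$, $\Gamma=\sum\binom k3$. Then $k$ takes the
values $0,1,2,3$ respectively
\[
 |\mathcal T|-I+\Pi-\Gamma,\qquad I-2\Pi+3\Gamma,\qquad \Pi-3\Gamma,\qquad\Gamma
\]
times. If $k=A+B+C$ is a sum of indicators, then $\Pi=\sum(AB+AC+BC)$ and
$\Gamma=\sum ABC$.
\end{lemma}
\begin{proof}
The four frequencies satisfy a triangular linear system with right-hand sides
$|\mathcal T|,I,\Pi,\Gamma$. The last assertion holds term by term.
\end{proof}

\subsection{Ternary fields of odd degree}\label{sec:ternary}
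Here, and in Sections~\ref{sec:ydqz}, \ref{sec:dmmp} and~\ref{sec:yh}, let
$q=3^n$ with $n$ odd. Then $2=-1$ is a nonsquare and $\F_{q^2}=\F_q(i)$ with
$i^2=-1$. Put
\[
 U:=\F_q\setminus\F_3,\qquad W_\pm:=\{w\in U:\chi(w^2-1)=\pm1\}.
\]
The \emph{type} of $w\in U$ is $(\chi(w+1),\chi(w-1))$. Negation exchanges the
types $(+,+)$ and $(-,-)$, which make up $W_+$, and preserves the other two.
On the circle $s^2+t^2=1$ one has $2(s-1)(t-1)=(s+t-1)^2$. Hence
\begin{equation}\label{eq:circle}
 s^2+t^2=1,\quad st\ne0\quad\Longrightarrow\quad\chi(s-1)=-\chi(t-1)\ne0 .
\end{equation}

The substitution in the next lemma appears for the DMMP exponents in
\cite[Section~6]{Fan}. With $r=-2$ it also covers the Yan--Han exponent.

\begin{lemma}\label{lem:even}
Let $d>0$ and $r$ be even integers with $rd\equiv1\pmod{(q-1)/2}$, and put
$f_\pm(w)=(w-1)^r\pm(w+1)^r$. For $x^d$ one has $\delta(0)=1$ and, for $b\ne0$,
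\[
 \delta(b)=[b=\pm1]+\#\{w\in W_+:f_-(w)=b^{-r}\}
 +\tfrac12\#\{w\in W_+:f_+(w)=\pm b^{-r}\}.
\]
\end{lemma}
\begin{proof}
The $d$th and $r$th power maps are inverse permutations of the nonzero squares.
So for $x\ne0$, the equation $x^d=u$ means that $u$ is a square and
$x=\pm u^r$. In particular $b=0$ forces $x+1=-x$, that is, $x=1$. The inputs
$0,-1$ give $b=1,-1$.

For any other solution write $x^d=b(w+1)$ and $(x+1)^d=b(w-1)$. These solutions
correspond bijectively to the triples $(w,\epsilon,\epsilon')$, with
$\epsilon,\epsilon'=\pm1$, such that
\[
 \chi(w+1)=\chi(w-1)=\chi(b),\qquad \epsilon(w-1)^r+\epsilon'(w+1)^r=b^{-r}.
\]
The map $(w,\epsilon,\epsilon')\mapsto(-w,\epsilon',\epsilon)$ shows that
allowing all $w\in W_+$ doubles the count. Since $f_-$ is odd, the formula follows.
\end{proof}

For $r=-2$ the functions $f_-$ and $f_+$ are
\[
 g(w):=\frac{w}{(w^2-1)^2},\qquad h(w):=s^2-1,\quad\text{where }s=\frac{w^2}{w^2-1}.
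\]

\begin{lemma}\label{lem:inj}
On each of $W_+$ and $W_-$, the map $g$ is injective and the fibers of $h$ are
the pairs $\pm w$. Neither map takes a value in $\F_3$ on $U$.
\end{lemma}
\begin{proof}
Suppose $g(y)=g(z)$ with $y\ne z$ in $U$, and put $c=yz$. Since
$1/g(w)=w^3+w+1/w$, we get $c(y-z)^2=1-c$. Therefore
\[
 (y^2-1)(z^2-1)=(c-1)^2-(y-z)^2=(y-z)^2(c-c^2-1)=-(y-z)^2(c+1)^2,
\]
so $y$ and $z$ do not lie in the same $W_\pm$. Next, $\chi(s)$ is constant on
each $W_\pm$, so there $s^2$ determines $s$, and hence $w^2$. Finally, a value
in $\F_3$ taken at $w$ is also taken at $w^3$, which lies in the same $W_\pm$.
This forces $w^3=\pm w$, which is impossible in $U$.
\end{proof}

\section{The Ternary Permutation Family}\label{sec:ydqz}

Put $R=(t^3-t)/(t^4+1)$ and
\[
 f_A=\frac{t^6(t^4+1)}{(t^4-1)^4},\qquad
 f_B=1-R^4=\frac{t^{16}+t^{10}+t^6+1}{(t^4+1)^4},\qquad f_C=R^{-4}-1 .
\]
Let $N_{AB}$ count the pairs $(t,t')\in U^2$ with $f_A(t)=f_B(t')$, and define
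$N_{AC}$, $N_{BC}$ and the triple count $N_{ABC}$ in the same way. Put
$\Theta=5q-2N_{AB}-2N_{AC}-N_{BC}$ and $\Xi=q-N_{ABC}$.

\begin{theorem}
For $d=(3q-5)/4$ one has $\omega_3=1$ and
\begin{align*}
 256\,\omega_0&=147q+128-4\Theta+\Xi,& 256\,\omega_2&=91q-384+8\Theta-3\Xi,\\
 256\,\omega_4&=17q-4\Theta+3\Xi,& 256\,\omega_6&=q-\Xi .
\end{align*}
\end{theorem}
\begin{proof}
As in \cite{Fan}, we pass to the inverse map. Since $d$ is odd and
$-2d=1-3(q-1)/2$, the inverse of $F$ is $G(x)=\chi(x)x^{-2}$, with $G(0)=0$.
For $b\ne0$, the equation $F(x+1)-F(x)=b$ becomes $G(y+b)-G(y)=1$ with
$y=F(x)$. After scaling by $b$, we see that $F$ and $G$ have the same spectrum.

With $x=w+1$, the derivative of $G$ is the even function
$D(w)=G(w-1)-G(w+1)$. It equals $1$ on $\F_3$, and it equals $g$, $-h$, $h$ on
the types $(+,+)$, $(+,-)$, $(-,+)$. Let $A,B,C$ be the indicators of the
images of these three types. By Lemma~\ref{lem:inj}, the fiber over $1$ has
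three points, and every other fiber has $2(A+B+C)$ points.

Fan's parametrizations
\[
 (a,c)=\frac{(t^2-1,\ t^2+1)}{t},\qquad
 \frac{(t^2+t-1,\ 1+t-t^2)}{t^2+1},\qquad \frac{(t,\ 1-t^2)}{t^2+1}
\]
are $\F_3$-isomorphisms from $\PP^1$ onto the conics on which $(w+1,w-1)$
equals $(a^2,c^2)$, $(a^2,-c^2)$, $(-a^2,c^2)$. The $\F_q$-points with
$w\in\F_3\cup\{\infty\}$ are exactly the $\F_3$-points. So in each case $U$
maps four-to-one onto the corresponding type. Substitution gives
$w=t^2+t^{-2}$, $s=-R^2$ and $s=-R^{-2}$ respectively, whence $D=f_A,f_B,f_C$.
The fibers of these maps on $U$ thus have $4A$, $8B$ and $8C$ points.

It follows that $\Pi=(5q-\Theta)/64$ and $\Gamma=(q-\Xi)/256$. Apply
Lemma~\ref{lem:count} with $\mathcal T=\F_q\setminus\{1\}$ and $I=(q-3)/2$.
\end{proof}

\section{The Inverse Cubic}

Let $q=p^n$ with $p\geqslant5$. For $p>5$ define, summing over distinct roots in $\F_q$,
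\[
 \rho_q=1+\sum_{z^2-3z+6=0}(1+\chi(z)),\qquad
 \sigma_q=2+\sum_{u^3+3u+1=0}(1+\chi(1+4u)).
\]
Let $a_E,a_G,a_H$ be the Frobenius traces over $\F_q$ of the smooth projective
curves $y^2=f(z)$, where $f$ is respectively
\begin{gather*}
 -3z(z+1)(z^2+z+4),\qquad z(z^2+z+4)(4z^2+z+1),\\
 3(z^2+z+4)(4z^2+z+1)(4z^2+7z+4).
\end{gather*}
Put
\begin{align*}
 K_2&=q-8-3\chi(-1)-6\chi(-3)-2a_E-a_G,\\
 K_3&=q-16-9\chi(-1)-11\chi(-3)-6\chi(5)-6\chi(-5)-3\chi(3)-3a_E-3a_G-a_H .
\end{align*}

\begin{theorem}\label{thm:cubic}
Let $d=q-4$.

\emph{(a)} If $p=5$, then $\omega_5=1$, and
\begin{align*}
 (\omega_0,\omega_2,\omega_4)&=\Bigl(\frac{5q+7}8,\frac{q-5}4,\frac{q-5}8\Bigr)&&(n\text{ odd}),\\
 (\omega_0,\omega_2,\omega_6)&=\Bigl(\frac{7(q-1)}{12},\frac{3q+5}8,\frac{q-25}{24}\Bigr)&&(n\text{ even}).
\end{align*}

\emph{(b)} If $p>5$, put
\[
 I=\frac{q-2-\rho_q}2,\qquad \Pi=\frac{K_2-(\rho_q-1)^2}8,\qquad
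 \Gamma=\frac{K_3-3(\rho_q-1)(\rho_q-3)}{48},
\]
and $(n_0,n_2,n_4,n_6)=(q-1-I+\Pi-\Gamma,\ I-2\Pi+3\Gamma,\ \Pi-3\Gamma,\ \Gamma)$,
all other $n_j$ being zero. Then
\[
 \omega_j=n_j+[j=\rho_q]+[j=\sigma_q]-[j=\sigma_q-2].
\]
\end{theorem}

Part (b) gives
\begin{align*}
 \textstyle\sum j(j-1)\omega_j&=q-9+K_2+4\sigma_q,\\
 \textstyle\sum j(j-1)(j-2)\omega_j&=3K_2+K_3-3(\rho_q-1)+6(\sigma_q-2)^2 .
\end{align*}
These are the two moments in terms of which \cite[Theorem~5.12]{Fan} is
written, so the two statements agree. The parametrization used below is the one
Fan uses for the third moment when $p>5$. It turns out to suffice for everything.

\begin{proof}
The inputs $0,-1$ both give $b=1$; set them aside. For the other inputs put
$t=1/(x(x+1))$. The derivative equation becomes $t^3+3t^2+b=0$, and each
$t\ne0$ comes from $1+\chi(1+4/t)$ inputs. This number is odd only for $t=-4$,
where $b=16$. So for $b\ne16$ there are $2k(b)$ inputs, where $k(b)$ counts the
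distinct nonzero roots $t$ with $\chi(1+4/t)=1$. We apply
Lemma~\ref{lem:count} to $k$ on $\F_q\setminus\{16\}$.

Three distinct nonzero elements are the roots of such a cubic exactly when
$\sum t_j=-3$ and $\sum_{j<l}t_jt_l=0$. With $z=t_1/t_2$ and $Q=z^2+z+1$, the
ordered solutions are
\[
 (t_1,t_2,t_3)=\frac3Q\bigl(-z(z+1),\,-(z+1),\,z\bigr),\qquad
 z\in Z:=\{z\ne0,-1,1,-2,-\tfrac12:\ Q\ne0\}.
\]
The quantities $w_j=1+4/t_j$ are
\[
 w_1=-\frac{z^2+z+4}{3z(z+1)},\qquad w_2=-\frac{4z^2+z+1}{3(z+1)},\qquad
 w_3=\frac{4z^2+7z+4}{3z}.
\]
Put $S_j=\sum_Z\chi(w_1\cdots w_j)$, so that $S_0=q-6-\chi(-3)$. By symmetry in
the roots,
\begin{equation}\label{eq:cubic}
 \sum_Z\prod_{j\leqslant2}(1+\chi(w_j))=S_0+2S_1+S_2,\qquad
 \sum_Z\prod_{j\leqslant3}(1+\chi(w_j))=S_0+3S_1+3S_2+S_3 .
\end{equation}
A target $b\ne16$ with three distinct roots contributes $8\binom k2$ and
$48\binom k3$ to these sums. The only other target with two distinct nonzero
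roots is $b=-4$. Its roots are $-2$ and $1$, for which $1+4/t=-1$ and $5$.

(a) Here $16=-4=1$. This fiber has $2+1+2=5$ points, so $I=(q-5)/2$, and the
sums \eqref{eq:cubic} are exactly $8\Pi$ and $48\Gamma$. The three quadratics
in the $w_j$ become $(z-2)^2$, $4(z+2)^2$ and $4(z-1)^2$, and $Z$ misses
$\F_5$. With $\varepsilon=\chi(3)=(-1)^n$, we obtain on $Z$
\[
 \chi(w_1w_2w_3)=\varepsilon,\qquad\chi(w_3)=\varepsilon\chi(z).
\]
Thus $S_3=\varepsilon S_0$ and $S_2=\varepsilon S_1$. Subtracting from
$\sum_{\F_q}\chi(z)=0$ the terms in $\F_5$ and at the roots of $Q$ gives
$S_1=-3(1+\varepsilon)$. Hence $(\Pi,\Gamma)=((q-5)/8,0)$ for odd $n$, and
$\Pi=3\Gamma=(q-25)/8$ for even $n$. This proves (a).

(b) Over $b=16$ the values of $1+4/t$ are $0$ and the roots of $z^2-3z+6$.
So $\delta(16)=\rho_q$, and this target contributes $(\rho_q-1)^2$ and
$3(\rho_q-1)(\rho_q-3)$ to \eqref{eq:cubic}. Also $\delta(1)=\sigma_q$, by
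taking $u=1/t$.

The three curves are $y^2=w_1\cdots w_j$ for $j=1,2,3$. The negative of each
trace is a sum over $z\in\PP^1(\F_q)$, whose term is $0$ where the function has
odd order and is otherwise $\chi$ of its leading coefficient. On $Z$ all zeros
are simple, so these terms add up to $S_j$. The other points contribute as follows.
\[
\begin{array}{c|ccc}
 & z=0,-1,\infty & z=1,-2,-\frac12 & Q=0\\ \hline
 j=1&\chi(-3)&2\chi(-1)+\chi(5)&1+\chi(-3)\\
 j=2&\chi(-1)&1+2\chi(-5)&1+\chi(-3)\\
 j=3&3\chi(3)&3\chi(5)&1+\chi(-3)
\end{array}
\]
Indeed, $(w_1,w_2,w_3)$ runs through the permutations of $(-1,-1,5)$ in the
middle column and equals $(1,1,1)$ in the last. So $S_1,S_2,S_3$ are
$-a_E,-a_G,-a_H$ minus the row sums. This gives
\[
 S_0+2S_1+S_2+2(1+\chi(-1))(1+\chi(5))=K_2,\qquad S_0+3S_1+3S_2+S_3=K_3,
\]
where the added term accounts for $b=-4$. Hence $\Pi$ and $\Gamma$ are as
stated. Restoring the inputs $0,-1$ enlarges one fiber from $\sigma_q-2$ to
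$\sigma_q$ points.
\end{proof}

\section{The Two Ternary APN Families}\label{sec:dmmp}

Put $m=(n+1)/2$ and $\sigma=3^m$. Let $t_n=q+1-\#E(\F_q)$ for the elliptic
curve $E:y^2=(z+1)(z^2+1)$.

\begin{theorem}\label{thm:dmmp}
Let $d_0$ be $(\sigma-1)/2$ or $(3q-1)/8$. Put $d=d_0$ if $n\equiv3\pmod4$, and
$d=d_0+(q-1)/2$ if $n\equiv1\pmod4$. Then
\[
 \omega_0=\omega_2=\frac{q-7-2t_n}4,\qquad\omega_1=\frac{q+7+2t_n}2,
\]
where $t_0=2$, $t_1=-2$ and $t_j=-2t_{j-1}-3t_{j-2}$. The uniformity is one for
$n=1,3$ and two for $n\geqslant5$.
\end{theorem}

Let $\lambda$ be $\sigma$ or $3$ in the two cases, and put $r=\lambda+1$. Then
$d_0\equiv m\pmod2$, so $d$ is even, and $rd_0=1+3(q-1)/2$. Thus
Lemma~\ref{lem:even} applies, and $w\mapsto w^r$ maps $\F_q^\times$ two-to-one
onto the nonzero squares. The additive map $L(z)=z^\lambda+z$ is bijective,
because $z^{\lambda-1}$ is never $-1$. Define $\phi$ on $\F_q$ by
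\[
 \phi(L(z))=\chi(z^2+z).
\]
It vanishes exactly at $0$ and $1$. Replacing $z$ by $-1-z$ shows that
$\phi(1-c)=\phi(c)$. Put
\[
 \Sigma_1=\sum_{w\in\F_q}\phi(w^r),\qquad
 \Sigma_2=\sum_{w\in\F_q}\chi(w^2-1)\phi(w^r).
\]
When $\lambda=\sigma$ we have $w^{\sigma^2}=w^3$, and so
\begin{equation}\label{eq:tits}
 \chi(w^2-1)=\chi(a^\sigma-a)\qquad(a=w^r\ne0).
\end{equation}

\subsection{Double fibers}
The first step of the next proof is the separation lemma of
\cite[Lemma~3.1]{DMMP}; for $\lambda=\sigma$ compare \cite[Lemma~3.1]{Li}.

\begin{lemma}\label{lem:double}
One has $\delta(b)\leqslant2$ for all $b$, and $4\omega_2=q-3+\Sigma_1+\Sigma_2$.
\end{lemma}
\begin{proof}
The equation $v^r+w^r=1$ has no solution in $W_+^2$. For $\lambda=3$ this is
\eqref{eq:circle} applied to $v^2,w^2$. For $\lambda=\sigma$ it follows from
\eqref{eq:tits}, since $a\mapsto1-a$ negates $a^\sigma-a$.

In Lemma~\ref{lem:even} we have $f_-=L$ and $f_+=-(w^r+1)$. By the previous
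paragraph, $f_+$ does not take two opposite values on $W_+$. So each of the
last two terms in that lemma is at most one. Both vanish for $b=\pm1$, where
the equations force $w\in\F_3$. Hence $\delta\leqslant2$.

Since $L$ is odd, the pairs $\pm b$ with $\delta(b)=2$ correspond bijectively
to the solutions $(y,\pm w)$ of $L(y)=w^r+1$ with $y,w\in W_+$. Putting
$z=y+1$ gives $L(z)=w^r$ and $y^2-1=z^2+z$. Therefore
\[
 4\omega_2=\sum_{w\in U}(1+\chi(w^2-1))(1+\phi(w^r)).
\]
Finally $\sum_U\chi(w^2-1)=0$, and $\phi(w^r)=0$ for $w\in\F_3$.
\end{proof}

\subsection{Equality of the two sums}
Summing over $z=L^{-1}(w^r)$ gives
\begin{equation}\label{eq:K}
 \Sigma_1=\sum_z\chi(z^2+z)\bigl(1+\chi(L(z))\bigr)=K-1,\qquad
 K:=\sum_z\chi\bigl((z^2+z)L(z)\bigr).
\end{equation}
The case $\lambda=\sigma$ of the next lemma uses the substitution of
\cite[Lemma~6.16]{Fan}. The case $\lambda=3$ is the hard step in
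\cite[Proposition~6.11]{Fan} and \cite[Lemmas~3.4--3.6]{YTZ}. Our quantity $u$
corresponds to the auxiliary parameter used in both.

\begin{lemma}\label{lem:equal}
$\Sigma_2=\Sigma_1$.
\end{lemma}
\begin{proof}
Let $\lambda=\sigma$. If $w^r=L(z)\ne0$, then \eqref{eq:tits} gives
$\chi(w^2-1)=\chi(z^3-z)$. Hence
\[
 \Sigma_2=\sum_{z\ne0,-1}\chi(z-1)\bigl(1+\chi(L(z))\bigr)
 =-1+\sum_z\chi\bigl((z-1)L(z)\bigr),
\]
and $z\mapsto-1/z$ turns the last sum into $K$.

Let $\lambda=3$. The map $(z,w)\mapsto(1/z,w/z)$ permutes the points of
$z^3+z=w^4$ with $z\ne0$, and it turns $\chi((z^2+z)(w^2+1))$ into
$\chi((z+1)(w^2+z^2))$. On this curve, $u=w^2-z$ satisfies
\[
 u^2+u=(z+1)(w^2+z^2),\qquad L(u)=L(w)^2 .
\]
Since $L$ is a permutation,
\[
 \sum_w\chi(w^2+1)\phi(w^4)=\sum_w\phi(L(w)^2)=\sum_w\phi(w^2)=\Sigma_1 .
\]
Consequently
\[
 \Sigma_2-\Sigma_1=\sum_w\bigl(\chi(w^2-1)+\chi(-w^2-1)\bigr)\phi(w^4)
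 =2\sum_{s\in U}\chi(s-1)\phi(s^2).
\]
For $s\in W_+$, the terms at $s$ and $-s$ cancel. Twice the sum over $W_-$ is
the sum of $\chi(s-1)\phi(s^2)$ over the points $(s,t)\in U^2$ of the circle
$s^2+t^2=1$. Exchanging $s$ and $t$ preserves $\phi(s^2)$, and by
\eqref{eq:circle} it negates $\chi(s-1)$. So this sum vanishes too.
\end{proof}

\subsection{The elliptic trace}
Passing to $\F_{q^2}$ in the next proof is the idea of \cite[Lemma~3.4]{Li}.
The power map we use underlies the Dickson substitution in \cite{Fan}.

\begin{lemma}\label{lem:trace}
$K=-t_n-1$.
\end{lemma}
\begin{proof}
We have $K=\sum_{z\ne0}\chi((z+1)(z^{\lambda-1}+1))$, which is the assertion
when $\lambda=3$. It remains to see that $K$ is the same for both values of
$\lambda$. Inversion multiplies the summand by $\chi(z)$, so the nonsquares
contribute nothing. Write a square as $z=t^2$ if $\lambda=3$, and as
$z=t^{\sigma+1}$ if $\lambda=\sigma$. In both cases
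$2K=\sum_{t\ne0}\chi((t^2+1)(t^r+1))$, so that
\[
 (q-1)(2K+2)=\sum_{x,y\in\F_q}\chi\bigl((x^2+y^2)(x^r+y^r)\bigr).
\]
Let $l$ be the odd one of $m$ and $m+n$. For $\zeta=x+iy$, the ``real parts''
of $\zeta^4$ and $\zeta^{3^l+1}$ are $x^4+y^4$ and $x^{\sigma+1}+y^{\sigma+1}$.
The integer $e=(3^l+1)/4$ is odd and divides $3^{2l}-1$, while
$\gcd(3^{2l}-1,q^2-1)=8$. So $\zeta\mapsto\zeta^e$ permutes $\F_{q^2}$ and
preserves $\chi(x^2+y^2)$. It carries the sum for $r=4$ to the sum for
$r=\sigma+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dmmp}]
The three lemmas and \eqref{eq:K} give $4\omega_2=q-7-2t_n$. The other
frequencies follow from $\sum\omega_j=\sum j\omega_j=q$. As $\#E(\F_3)=6$, the
traces satisfy the stated recurrence. Thus $\omega_2=0$ for $n=1,3$, and
$|t_n|\leqslant2\sqrt q$ gives $\omega_2>0$ for $n\geqslant5$.
\end{proof}

\section{The Yan--Han Family}\label{sec:yh}

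Let $\iota\in\mathbb C$ satisfy $\iota^2=-1$. With the numbering of \cite{Fan}, put
\begin{gather*}
 L_0=1+3T^2,\quad L_2=1+2T+3T^2,\quad L_1=L_2(-T),\quad L_3=1-2T^2+9T^4,\\
 L_5=1-2T+4T^2-6T^3+9T^4,\quad L_6=1-2T+2T^2-6T^3+9T^4,\quad L_4=L_6(-T),\\
 L_7=1+2T+3T^2+4T^3+9T^4+18T^5+27T^6,\\
 L_8=1+4T^3-T^4+4T^5+16T^6+12T^7-9T^8+108T^9+729T^{12},
\end{gather*}
and $L_9=\ell\bar\ell$, where
\begin{align*}
 \ell={}&1+(1+\iota)T+\iota T^2-(2-2\iota)T^3-6T^4-(4-4\iota)T^5+18\iota T^6\\
 &-(18-18\iota)T^7-27T^8-(81+81\iota)T^9-243\iota T^{10}.
\end{align*}
Expanding $\ell\bar\ell$ gives Fan's polynomial of degree $20$. Let $s_j$ be the
sum of the $n$th powers of the inverse roots of $L_j$. Since $n$ is odd,
\begin{equation}\label{eq:odd}
 s_0=s_3=0,\qquad s_1=-s_2,\qquad s_4=-s_6 .
\end{equation}
The two quantities in \cite[Definition~7.13]{Fan} therefore reduce to
\[
 \Theta=8s_2+4s_5+2s_6+4s_7,\qquad\Xi=4s_5+2(s_6+s_7+s_8+s_9).
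\]

\begin{theorem}\label{thm:yh}
For $n\geqslant3$ and $d=(q-3)/4$,
\begin{align*}
 32\,\omega_0&=9q-55-2\Theta+\Xi,&32\,\omega_1&=15q+111+4\Theta-3\Xi,\\
 32\,\omega_2&=7q-57-2\Theta+3\Xi,&32\,\omega_3&=q+1-\Xi .
\end{align*}
\end{theorem}

\subsection{A pointwise fiber formula}
Lemmas~\ref{lem:even} and~\ref{lem:inj}, with $r=-2$, give $\delta=1$ on $\F_3$
and $\delta=A+B+C$ on $U$, where
\[
 A=[b^2\in g(W_+)],\qquad B=[b^2\in h(W_+)],\qquad C=[-b^2\in h(W_+)].
\]
These are the three blocks of \cite{YH} and \cite[Section~7]{Fan}.

Let $\kappa$ be the character of $\F_9^\times$ with $\kappa(1+i)=\iota$, and put
$\kappa(0)=0$. For any $k\geqslant1$ and $c\in\F_{3^k}$, with $\chi$ taken in
that field, define
\begin{gather*}
 a(c)=\#\{v\in\F_{3^k}:v^4+cv=1\}-1,\qquad
 \psi(c)=\kappa\Bigl(\prod_{0\leqslant j<k}(1+ic^{3^j})\Bigr),\\
 \xi(c)=\chi(c^2+c),\qquad\xi_0(c)=\chi(c^2-1).
\end{gather*}
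At $c=\infty$ put $a=\xi=\xi_0=1$ and $\psi=(-1)^k$. Note that
$\psi(-c)=\overline{\psi(c)}$. For $k=n$ we have $\psi(c)=\chi_4(1+ic)$, where
$\chi_4$ is $\kappa$ composed with the norm from $\F_{q^2}$ to $\F_9$. This
quartic character is trivial on $\F_q^\times$, and it satisfies $\chi_4(i)=-1$
and $\chi_4(x+iy)^2=\chi(x^2+y^2)$. Set
\[
 \tilde A=1+a,\qquad\tilde B=1+\psi+\psi^2+\bar\psi,\qquad
 \tilde C=1+\xi(c)+\xi(-c)+\xi_0 .
\]

\begin{lemma}\label{lem:point}
For $b\in U$ and $c=1/b$, one has $(\tilde A,\tilde B,\tilde C)=(2A,4B,4C)$.
\end{lemma}
\begin{proof}
Put $\alpha=c/(w-1)$ and $\beta=c/(w+1)$. The solutions of $g(w)=b^2$
correspond to the pairs with $\alpha^2-\beta^2=1$ and $1/\alpha-1/\beta=b$.
Through $v=\alpha+\beta$, these correspond to the roots of $v^4+cv-1$. This
quartic has the nonsquare discriminant $-1$. By Stickelberger's theorem,
Frobenius is then an odd permutation of its roots, so it fixes none or two of
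them. In the second case, Lemma~\ref{lem:inj} puts exactly one of the two
solutions $w$ in $W_+$. Thus $\tilde A=2A$.

As $w$ runs over $W_+$, the quantity $s=w^2/(w^2-1)$ runs over the elements with
$\chi(s)=\chi(s-1)=1$. So $B$ and $C$ ask for such an $s$ with $s^2=1+b^2$ and
$s^2=1-b^2$ respectively. By \eqref{eq:circle}, $C=1$ exactly when
$\chi(1-b^2)=\chi(1-b)=1$. Since $\xi(\pm c)=\chi(1\pm b)$, this is $\tilde C=4C$.

If $1+b^2$ is a nonsquare, then $\psi^2=-1$ and $\tilde B=0=B$. Otherwise write
$1+b^2=s^2$ with $\chi(s)=1$. From $(b+i(s+1))^2=2i(s+1)(b+i)$ we get
\[
 \psi=\chi_4(b+i)=-\chi\bigl(b^2+(s+1)^2\bigr)=-\chi(2s(s+1))=\chi(s+1)=\chi(s-1).
\]
So $B=[\psi=1]$, as required.
\end{proof}

\subsection{The character sums}
We use Weil's theorem in the following form \cite{Weil}; see also
\cite[Chapter~9]{Rosen}. Suppose that a complex Galois representation of
$\F_3(c)$ has finite image and no nonzero vector fixed by the geometric Galois
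group. Then its Artin $L$-function is a polynomial whose inverse roots have
absolute value $\sqrt3$. For a tame character of a rational function field,
ramified at $N>0$ geometric points, the degree is $N-2$.

If such a polynomial $\sum c_jT^j$ has degree $2e$, the condition on its roots
gives $c_{e+j}\bar c_e=3^jc_e\bar c_{e-j}$. So \emph{its first $e$ power sums
determine it, provided that $c_e\ne0$.}

If $f$ is the characteristic polynomial of $c$ over $\F_3$, then
$\psi(c)=(-1)^k\kappa(f(i))$. Hence $\psi$, $\psi^2$, $\xi$, $\xi_0$ are the
Frobenius values of tame characters of $\F_3(c)$. Their conductors are $c^2+1$,
$c^2+1$, $c^2+c$, $c^2-1$, and none is ramified at $\infty$. Let $\eta$ be one
of the eight characters in Table~\ref{tab:sums}, so that $N=2$ or $4$. Put
\[
 S_k(\eta)=\sum_{c\in\PP^1(\F_{3^k})}a(c)\eta(c),\qquad
 \Lambda_\eta=\exp\sum_{k\geqslant1}S_k(\eta)T^k/k .
\]
The map $\pi(v)=1/v-v^3$ has degree four and is unramified over the affine
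line. Over every rational $c$, including $\infty$, it has $1+a(c)$ rational
points. So $\Lambda_\eta=L(\eta\circ\pi)/L(\eta)=L(\varrho\otimes\eta)$, where
$1\oplus\varrho$ is the permutation representation of $\pi$. Inertia at a branch
point of $\eta$ acts on $\varrho\otimes\eta$ by nontrivial scalars. Weil's
theorem therefore applies, and $\Lambda_\eta$ is a polynomial of degree
$(4N-2)-(N-2)=3N$.

Table~\ref{tab:sums} lists the required sums, obtained by direct summation.
Newton's identities give the middle coefficients, all nonzero, and hence the
last column.

\begin{table}[H]
\caption{The sums $S_k(\eta)$ and the polynomials they determine.}\label{tab:sums}
\small
$\begin{array}{c|cccccc|c|c}
\eta&S_1&S_2&S_3&S_4&S_5&S_6&c_{3N/2}&\Lambda_\eta\\ \hline
\psi&0&6&-12&&&&-4&L_2L_5\\
\psi^2&4&2&4&&&&16&L_2L_4\\
\xi&2&2&2&&&&4&L_7\\
\xi_0&0&2&-24&&&&-8&L_2L_6\\
\psi\xi&-1+\iota&2&5+5\iota&4&-1+41\iota&2+96\iota&-10+10\iota&L_1\ell\\
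\psi^2\xi&0&0&12&-4&20&48&16&L_8\\
\psi\xi_0&-2&4&-2&-4&58&52&-8&L_4L_5L_6\\
\psi^2\xi_0&0&4&0&20&0&292&60&L_0^2L_3^2
\end{array}$
\end{table}

\paragraph{Finite-field data.}
The table was computed without a program, and it reproduces the polynomials that
Fan obtained from point counts. To help the reader repeat it, we record $a(c)$
for finite $c$; the values of $\psi,\xi,\xi_0$ can be read from $f(i)$, $f(0)$
and $f(\pm1)$. For odd $k\leqslant5$ one has $a=-1$, except that $a=1$ at $0$
and at the following elements and their negatives:
\begin{itemize}
\item for $k=3$, the roots of $X^3+X^2-1$ and $X^3+X^2+X-1$;
\item for $k=5$, the conjugates of $\theta^j$, where $\theta^5=\theta-1$ and
 $j=2$, $4$, $7$, $10$, $11$, $13$, $16$, $17$, $22$, $38$, $61$, $67$.
\end{itemize}
For even $k\leqslant6$ one has $a=0$ unless the trace of $c^2$ to $\F_9$ lies in
$\F_3$. In that case $a=-1$, except that $a=3$ at $0$ and at the following elements:
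\begin{itemize}
\item for $k=4$, those with $c^4=1$;
\item for $k=6$, those with $c^4=-1$, and the multiples by powers of $i$ of the
 roots of the two cubics above and of $X^3+(1+i)X^2+\mu X+\nu$, where
 $(\mu,\nu)$ is $(i,1-i)$, $(1+i,-1)$ or $(-1+i,i)$.
\end{itemize}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:yh}]
Below, sums run over $\PP^1(\F_q)$. Expand the products, and use $c\mapsto-c$ to
trade $\xi(-c)$ for $\xi(c)$.

The characters with $N=2$ have sum zero. The characters $\psi\xi$, $\psi^2\xi$,
$\psi\xi_0$, $\psi^2\xi_0$ have quadratic $L$-functions, with linear
coefficients $-1-\iota$, $2$, $-2$, $0$. So the first $L$-function times its
conjugate is $L_6$, the next two are $L_2$ and $L_1$, and the last is even. By
\eqref{eq:odd},
\[
 \sum\tilde B\tilde C=q+1-2s_6-2s_2-2s_1=q+1-2s_6 .
\]
Since $\sum a=0$, Table~\ref{tab:sums} gives
\begin{align*}
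 \sum\tilde A\tilde B&=q+1-(3s_2+s_4+2s_5),\\
 \sum\tilde A\tilde C&=q+1-(s_2+s_6+2s_7),\\
 \sum\tilde A\tilde B\tilde C&=q+1-2s_6-(3s_2+s_4+2s_5)-(s_2+s_6+2s_7)\\
 &\qquad-2(2s_1+s_9)-2s_8-2(s_4+s_5+s_6)=q+1-\Xi .
\end{align*}
At $c=0$, $\pm1$, $\infty$ the triple $(\tilde A,\tilde B,\tilde C)$ is
$(2,4,0)$, $(0,0,0)$, $(2,0,4)$. Removing these points and using
Lemma~\ref{lem:point}, we find
\[
 16\Pi=2\Bigl(\sum\tilde A\tilde B-8\Bigr)+2\Bigl(\sum\tilde A\tilde C-8\Bigr)
 +\sum\tilde B\tilde C=5q-27-\Theta,\qquad32\Gamma=q+1-\Xi .
\]
Apply Lemma~\ref{lem:count} to $\delta$, with $|\mathcal T|=I=q$.
\end{proof}

The formula gives $\omega_3=0,20,42$ for $n=3,5,7$, and
$|\Xi|\leqslant100\sqrt q$ gives $\omega_3>0$ for $n\geqslant9$. This recovers
Fan's corollary that the uniformity is three for all odd $n\geqslant5$.

\section{The Felke Family}\label{sec:felke}

Let $p\equiv1\pmod4$, $n=2m-1$, $q=p^n$ and $\sigma=p^m$. Put
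$\varepsilon=\chi(2)$ and $e=(2\sigma-q-1)/(p-1)$. The additive map
$L(u)=u^\sigma+u$ is bijective, since $u^\sigma=-u$ implies
$u=u^{\sigma^n}=-u$. For $s\in\F_q$ put $b=2s+\frac12$ and
\[
 A(s)=\bigl[\chi(L^{-1}(b)^2-\tfrac14)=1\bigr],\quad
 B(s)=\bigl[\chi(s)=1,\ \chi(s^e-\tfrac14)=-1\bigr],\quad C(s)=B(-s-\tfrac12).
\]
Let $P,Q,T$ be the sums of $AB$, $BC$, $ABC$ over $s\in\F_q\setminus\F_p$. Let
$P_0$ count the $b\in\F_p$ with $\chi(b-1)=\chi(b+1)=-\varepsilon$ and
$\chi(2b-1)=1$. Let $Q_0$ count those that also satisfy $\chi(2b+1)=1$.

\begin{theorem}
For $d=(q-1)/2+\sigma+1$,
\begin{align*}
 \omega_0&=2P_0+2P+Q-T,&\omega_1&=q-4P_0+Q_0-4P-2Q+3T,\\
 \omega_2&=2P_0-2Q_0+2P+Q-3T,&\omega_3&=Q_0+T .
\end{align*}
\end{theorem}

The sign cases below are Felke's \cite{Felke}, and the indicators are Fan's.
For the earlier history of the case $n=1$, see \cite[Section~8]{Fan}.

\begin{proof}
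Here $F(x)=\chi(x)x^{\sigma+1}$ and $\chi(-1)=1$. Put
$\Phi(t)=F(t+\frac12)-F(t-\frac12)$ and $\epsilon_t=\chi(t+\frac12)$. Then
$\Phi(\pm\frac12)=\pm1$.

On the set where $\chi(t^2-\frac14)=1$, we have $\Phi(t)=L(\epsilon_tt)$, and
$t\mapsto\epsilon_tt$ is an involution of that set. It therefore contributes
$A(s)$ to $\delta(b)$. Where $\chi(t^2-\frac14)=-1$, we have
$\Phi(t)=\epsilon_t(2t^{\sigma+1}+\frac12)$ and $\epsilon_{-t}=-\epsilon_t$.
The identity $(\sigma+1)e-2=(q-1)(2p-\sigma-1)/(p-1)$ shows that
$t^2\mapsto t^{\sigma+1}$ permutes the nonzero squares, with inverse
$s\mapsto s^e$. So this set contributes $B(s)+C(s)$, and
\[
 \delta(b)=[b=\pm1]+A(s)+B(s)+C(s)\qquad\text{for every }b\in\F_q .
\]
The map $b\mapsto-b$ fixes $A$ and exchanges $B$ and $C$. For $b\in\F_p$ we have
$L^{-1}(b)=b/2$. Moreover, an $s\in\F_p$ with $\chi(s)=1$ is a square in $\F_p$,
because $n$ is odd, so that $s^e=s$. Thus on $\F_p$,
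\[
 A=[\chi(b^2-1)=1],\qquad B=[\chi(2b-1)=1,\ \chi(b-1)=-\varepsilon].
\]
Hence $A=B=C=0$ at $b=\pm1$, and the sums of $AB$, $AC$, $BC$, $ABC$ over $\F_p$
are $P_0,P_0,Q_0,Q_0$. Apply Lemma~\ref{lem:count} to $\delta$, with
$|\mathcal T|=I=q$, $\Pi=2P_0+Q_0+2P+Q$ and $\Gamma=Q_0+T$.
\end{proof}

\section{Conclusion}

Each of the five spectra follows from a description of the individual fibers and
a count of pairs and triples. The only sizeable numerical step is
Table~\ref{tab:sums}, whose entries are sums of at most $730$ terms. The YDQZ
and Felke answers retain the same unevaluated counts as the corresponding
theorems of \cite{Fan}. That paper also contains supplementary results, among
them the monodromy groups in characteristic five and the zeta function of one
YDQZ intersection curve. The spectrum theorems do not need them, and we have not
reproved them.

\end{document}
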